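\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\wA}{\widetilde{\mathcal{A}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\scal}[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\title{A Short Derivation of the Causal Structure\\
of an Almost Commutative Space-Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Franco and Eckstein describing the causal
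relation between the pure states of $\mathcal{S}(\R^{1,1})\otimes M_2(\C)$. The
sufficient condition comes from one derivative along a straight line. The necessary
condition comes from one explicit $2\times2$ matrix function of time, which a cut-off
turns into a causal element. Lightlike separations and antipodal internal states are
covered by the same argument. We also recover their theorem on mixed states, and
evaluate its bound in closed form.
\end{abstract}

\noindent\emph{Key words:} noncommutative geometry; causal order; Lorentzian spectral
triples

\smallskip
\noindent\emph{Mathematics Subject Classification:} 58B34; 53C50; 54F05

\section{Introduction}

In Connes' noncommutative geometry~\cite{Connes}, a space is described by an algebra and
a Dirac operator, and states take over the role of points. In Lorentzian signature one
also needs to say which states can influence which. Franco and Eckstein~\cite{FE13}
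answered this question by using the Dirac operator to select a cone of causal elements in
the algebra, and ordering the states by their values on that cone.

In~\cite{FE14} they determined this order for the product of the Minkowski plane with the
finite geometry $M_2(\C)$. The internal pure states form a sphere. Their main theorem says
that an internal state can only move along its parallel of latitude, and that its angular
speed with respect to proper time is bounded by the gap between the eigenvalues of the
finite Dirac operator. The result is reviewed in~\cite{Besnard,Franco,FEreview}, and the
method was adapted to two-sheeted space-times in~\cite{FE15}. We know of no proof other
than the original one.

That proof works in components along a general timelike curve. For the necessary
condition, it prescribes a separating element and its first derivatives along the curve,
and checks the positivity of a $4\times4$ matrix through its characteristic polynomial.
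The element must then be extended to the plane. This step is only outlined, and it needs
care, since the matrix is singular along the curve and its positivity does not spread by
continuity. Antipodal states require a further argument, and null curves are left to a
remark.

Our aim is a complete proof without these complications. We move the two events to the
time axis and look for a separating element which depends on time only. The causality
condition is then a pair of $2\times2$ inequalities, which can be read off directly, and a
cut-off provides the extension to the plane. A comparison of two signs finishes the proof.

Several ingredients originate in~\cite{FE14}. Our sufficiency argument is theirs, written
in matrix form along a straight line. The cosecant and cotangent profiles of the
separating element are theirs too, as are the elementary tests for the first two
conditions and the idea of adding a scalar causal function to gain positivity. What we
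add is the reduction to one variable, the extension lemma that justifies it, and a
derivation of the mixed case from the pure one. The latter uses the hemisphere picture of
density matrices, known from the Bures metric~\cite{Uhlmann}. All statements we need are
proved below, and only definitions are taken from~\cite{FE13,FE14}.

Section~\ref{sec:general} recalls the causal order. Section~\ref{sec:model} introduces
the model and its causal elements. The main theorem is proved in Section~\ref{sec:pure},
and mixed states are treated in Section~\ref{sec:mixed}.

\section{Causal elements and causal relations}\label{sec:general}

A Lorentzian spectral triple $(\mathcal{A},\wA,\mathcal{H},D,\mathcal{J})$ consists of an
algebra $\mathcal{A}$ and a unitisation $\wA$ acting on a Hilbert space $\mathcal{H}$, a
Dirac operator $D$ and a fundamental symmetry $\mathcal{J}$. Its axioms will play no role
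here. We only need the following definition.

\begin{definition}[\cite{FE13}]
A Hermitian element $\ba\in\wA$ is \emph{causal} if $\scal{\phi,\mathcal{J}[D,\ba]\phi}\le0$
for all $\phi\in\mathcal{H}$. The cone of all causal elements is denoted by $\cone$. For
two states we write $\omega\preceq\omega'$ if $\omega(\ba)\le\omega'(\ba)$ for all
$\ba\in\cone$.
\end{definition}

This relation is clearly transitive, and it is preserved by convex combinations taken with
the same weights on both sides.

For events of the Minkowski plane $\R^{1,1}$, the relation $p\preceq q$ means
$q^0-p^0\ge\abs{q^1-p^1}$. In that case the longest causal curve from $p$ to $q$ is the
straight segment, whose length is the proper time
\[
\tau(p,q)=\sqrt{(q^0-p^0)^2-(q^1-p^1)^2}.
\]
We write $\partial_\pm=\partial_0\pm\partial_1$ for the derivatives in the two null
directions.

\section{The Minkowski plane with internal algebra $M_2(\C)$}\label{sec:model}

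The model of \cite[Section~3]{FE14} is given by the following data:
\begin{itemize}
\item $\mathcal{H}=L^2(\R^{1,1})\otimes\C^2\otimes\C^2$, where the first $\C^2$ carries the
spinor index and the second one the internal index.
\item $\mathcal{A}=\mathcal{S}(\R^{1,1})\otimes M_2(\C)$, acting by pointwise
multiplication.
\item $\wA$ consists of the $2\times2$ matrices with Schwartz off-diagonal entries and
with diagonal entries in the complex span of $\cone_{\mathcal M}$. Here
$\cone_{\mathcal M}$ is the set of smooth real functions $f$, bounded together with all
their derivatives, such that $\partial_\pm f\ge0$.
\item $D=-i\gamma^\mu\partial_\mu\otimes1+\gamma^0\gamma^1\otimes D_F$ and
$\mathcal{J}=i\gamma^0\otimes1$, with
\[
\gamma^0=\begin{pmatrix}0&i\\ i&0\end{pmatrix},\qquad
\gamma^1=\begin{pmatrix}0&-i\\ i&0\end{pmatrix},\qquad
D_F=\begin{pmatrix}d_1&0\\0&d_2\end{pmatrix}.
\]
\end{itemize}
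As in the theorems of~\cite{FE14}, the real numbers $d_1,d_2$ are distinct. Exchanging the
two internal basis vectors if necessary, we assume that $m=d_1-d_2>0$.

For a smooth Hermitian matrix function $\ba$ on an open subset of the plane, we set
\begin{equation}\label{eq:Q}
Q(\ba)=\begin{pmatrix}\partial_+\ba&[D_F,\ba]\\ -[D_F,\ba]&\partial_-\ba\end{pmatrix},
\end{equation}
where the blocks refer to the spinor index.

\begin{proposition}\label{prop:cone}
A Hermitian element $\ba\in\wA$ is causal if and only if $Q(\ba)\ge0$ at every point. The
cone $\cone$ is invariant under translations and boosts.
\end{proposition}

\begin{proof}
Since $(\gamma^0)^2=-1$ and $\gamma^0\gamma^1=\diag(-1,1)$, we have
\[
-\mathcal{J}[D,\ba]=-\gamma^0\gamma^\mu\otimes\partial_\mu\ba+i\gamma^1\otimes[D_F,\ba]=Q(\ba).
\]
Multiplication by a continuous matrix function is a positive operator exactly when all
its values are positive semi-definite. This gives the first claim.

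Let $\Lambda$ be a boost followed by a translation. Composition with $\Lambda$ preserves
$\wA$, and $\partial_\pm(\ba\circ\Lambda)=k^{\pm2}(\partial_\pm\ba)\circ\Lambda$ for some
$k>0$. Hence $Q(\ba\circ\Lambda)=B\,(Q(\ba)\circ\Lambda)\,B$ with
$B=\diag(k,k^{-1})\otimes1$, and positivity is preserved.
\end{proof}

The next lemma produces causal elements from functions of a single variable.

\begin{lemma}\label{lem:ext}
Let $\bb$ be a smooth Hermitian matrix function on an open interval $I\supset[t_0,t_1]$
such that, for both signs,
\begin{equation}\label{eq:ode}
\bb'\pm i[D_F,\bb]\ge0\quad\text{on }I.
\end{equation}
Then there exists $\ba\in\cone$ with $\ba(t,0)=\bb(t)$ for all $t\in[t_0,t_1]$.
\end{lemma}

\begin{proof}
Regard $\bb$ as a function of $x^0$ on the strip $I\times\R$. Then
$Q(\bb)=1\otimes\bb'+\gamma^1\otimes i[D_F,\bb]$. As $\gamma^1$ is Hermitian with
eigenvalues $\pm1$, condition~\eqref{eq:ode} says that $Q(\bb)\ge0$ on the strip.

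The rhombus
\[
R=\big\{x:\ x^0+\tfrac12x^1\in[t_0,t_1],\ \ x^0-\tfrac12x^1\in[t_0,t_1]\big\}
\]
is a compact subset of the strip and contains $[t_0,t_1]\times\{0\}$. Take a real function
$\chi\in C_c^\infty(I\times\R)$ equal to $1$ on an open set $U\supset R$. Let $h(t)$ be
equal to $-e^{-1/(t_0-t)}$ for $t<t_0$, to $0$ on $[t_0,t_1]$, and to $e^{-1/(t-t_1)}$ for
$t>t_1$. It is smooth and bounded with all its derivatives, and $h'>0$ outside
$[t_0,t_1]$. The function
\[
f(x)=h\big(x^0+\tfrac12x^1\big)+h\big(x^0-\tfrac12x^1\big)
\]
vanishes on $R$ and satisfies
$\partial_\pm f\ge\frac12h'(x^0+\frac12x^1)+\frac12h'(x^0-\frac12x^1)$. Thus
$Q(f1)=\diag(\partial_+f,\partial_-f)\otimes1$ is positive semi-definite everywhere and
positive definite outside $R$.

Set $\ba=\chi\bb+\lambda f1$ with $\lambda>0$, so that $\ba=\bb$ on $R$. On $U$ and outside
$\supp\chi$, both terms of $Q(\ba)=Q(\chi\bb)+\lambda Q(f1)$ are positive semi-definite.
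The remaining set $\supp\chi\setminus U$ is compact and disjoint from $R$. On it,
$Q(\chi\bb)$ is bounded and $Q(f1)$ is bounded below by a positive constant. So
$Q(\ba)\ge0$ everywhere once $\lambda$ is large enough.

Finally, $\ba\in\wA$. Indeed, its off-diagonal entries are smooth with compact support.
Its diagonal entries are bounded with all their derivatives, and their $\partial_\pm$
derivatives are diagonal entries of $Q(\ba)$, hence non-negative.
\end{proof}

We shall apply this lemma to one family of functions.

\begin{lemma}\label{lem:test}
For every complex diagonal matrix $L$, the function
\[
\bb_L(t)=\frac1{\sin mt}\,L^*\begin{pmatrix}-\cos mt&1\\1&-\cos mt\end{pmatrix}L
\]
satisfies~\eqref{eq:ode} on the interval $0<t<\pi/m$.
\end{lemma}

\begin{proof}
Since $L$ and $L^*$ commute with $D_F$, we have
\[
\bb_L'\pm i[D_F,\bb_L]=\frac{m}{\sin^2mt}\,
L^*\begin{pmatrix}1&-e^{\mp imt}\\-e^{\pm imt}&1\end{pmatrix}L,
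\]
and the middle matrix is Hermitian with eigenvalues $0$ and $2$.
\end{proof}

\subsection{Causal relations between pure states}\label{sec:pure}

An event $p$ and a $2\times2$ density matrix $\rho$ define the state
$\omega_{p,\rho}(\ba)=\Tr\big(\rho\,\ba(p)\big)$. We call $\rho_{11}-\rho_{22}$ the
\emph{latitude} of $\rho$. The physical pure states of~\cite{FE14} are those with
$\rho=\xi\xi^*$ for a unit vector $\xi\in\C^2$, and we write them as
$\omega_{p,\xi}(\ba)=\xi^*\ba(p)\xi$.

If two unit vectors $\xi,\varphi$ have the same latitude, then, up to an overall phase,
\begin{equation}\label{eq:angle}
\varphi=(\xi_1,e^{\pm i\theta}\xi_2)\qquad\text{with }\theta\in[0,\pi].
\end{equation}
The number $\theta$ is their angular distance along the parallel, denoted by
$\abs{\theta_\varphi-\theta_\xi}$ in~\cite{FE14}. At the poles, where $\xi_1\xi_2=0$, we
take $\theta=0$.

We begin with some elementary consequences of a causal relation, for which purity is
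irrelevant.

\begin{proposition}\label{prop:first}
If $\omega_{p,\rho}\preceq\omega_{q,\sigma}$, then:
\begin{enumerate}[$(a)$]
\item $p\preceq q$;
\item $\rho$ and $\sigma$ have the same latitude;
\item $\omega_{(t_0,0),\rho}\preceq\omega_{(t_1,0),\sigma}$ whenever $t_1-t_0>\tau(p,q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:cone}, the elements $\arctan(x^0\pm x^1)\,1$ and
$\pm\diag(1,-1)$ are causal. The first two give $(a)$ and the last two give $(b)$.

For $(c)$, choose $\epsilon>0$ such that $q'=q+(\epsilon,0)$ satisfies
$\tau(p,q')=t_1-t_0$. By~\eqref{eq:Q}, every $\ba\in\cone$ has
$2\partial_0\ba=\partial_+\ba+\partial_-\ba\ge0$. Hence
$\omega_{p,\rho}\preceq\omega_{q,\sigma}\preceq\omega_{q',\sigma}$. Since $q'-p$ is future
directed and timelike, a boost and a translation send $p$ to $(t_0,0)$ and $q'$ to
$(t_1,0)$, and they preserve $\cone$.
\end{proof}

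We can now state the main theorem of~\cite{FE14}.

\begin{theorem}[Franco--Eckstein]\label{thm:pure}
The relation $\omega_{p,\xi}\preceq\omega_{q,\varphi}$ holds if and only if:
\begin{itemize}
\item $p\preceq q$;
\item $\xi$ and $\varphi$ have the same latitude;
\item some causal curve from $p$ to $q$ has length at least $\theta/\abs{d_1-d_2}$, that
is, $m\,\tau(p,q)\ge\theta$.
\end{itemize}
\end{theorem}

The first two conditions are necessary by Proposition~\ref{prop:first}. The next two
propositions show that the three conditions are sufficient and that the third one is
necessary.

\begin{proposition}\label{prop:suff}
If $p\preceq q$ and~\eqref{eq:angle} holds with $\theta\le m\,\tau(p,q)$, then
$\omega_{p,\xi}\preceq\omega_{q,\varphi}$.
\end{proposition}

\begin{proof}
Write $q-p=u^2(1,1)+v^2(1,-1)$ with $u,v\ge0$, so that $\tau(p,q)=2uv$. Let
$s=\pm\theta/m$, with the sign of~\eqref{eq:angle}. By hypothesis, $s=2uv\sin\beta$ for
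some real $\beta$. For $t\in[0,1]$, put
\[
x(t)=p+t(q-p),\qquad\psi(t)=e^{-istD_F}\xi.
\]
Then $\psi(0)=\xi$, and $\psi(1)=e^{-isd_1}(\xi_1,e^{ism}\xi_2)$ equals $\varphi$ up to a
phase. With the constant spinor $\eta=(u,e^{i\beta}v)$, we get for every $\ba\in\cone$
\[
\frac{\mathrm d}{\mathrm dt}\big(\psi^*\ba(x)\psi\big)
=\psi^*\big(u^2\partial_+\ba+v^2\partial_-\ba+is[D_F,\ba]\big)\psi
=(\eta\otimes\psi)^*\,Q(\ba)\,(\eta\otimes\psi)\ge0.
\]
Therefore $\omega_{p,\xi}(\ba)\le\omega_{q,\varphi}(\ba)$.
\end{proof}

\begin{proposition}\label{prop:nec}
If $\omega_{p,\xi}\preceq\omega_{q,\varphi}$, then $\theta\le m\,\tau(p,q)$.
\end{proposition}

\begin{proof}
Suppose that $m\,\tau(p,q)<\theta$. Then $\xi$ is not a pole, and we can choose $t_0,t_1$
with
\[
0<mt_0<mt_1<\theta\le\pi,\qquad t_1-t_0>\tau(p,q).
\]
Take $L=\diag(1/\xi_1,1/\xi_2)$, so that $L\xi=(1,1)$ and, up to a phase,
$L\varphi=(1,e^{\pm i\theta})$. By Lemmas~\ref{lem:ext} and~\ref{lem:test}, there is
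$\ba\in\cone$ with $\ba(t,0)=\bb_L(t)$ on $[t_0,t_1]$. It satisfies
\[
\omega_{(t_0,0),\xi}(\ba)=2\,\frac{1-\cos mt_0}{\sin mt_0}>0,\qquad
\omega_{(t_1,0),\varphi}(\ba)=2\,\frac{\cos\theta-\cos mt_1}{\sin mt_1}<0.
\]
This contradicts Proposition~\ref{prop:first}$(c)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:pure}, including the cases $\tau(p,q)=0$ and
$\theta=\pi$. The choice of $\bb_L$ has a simple meaning. Its expectation value
$2(\cos\theta-\cos mt)/\sin mt$ changes sign exactly at $\theta=mt$, which is the light
cone of the cylinder formed by the time axis and the parallel.

\subsection{Causal relations between mixed internal states}\label{sec:mixed}

By Proposition~\ref{prop:first}, it is enough to compare density matrices of a common
latitude $z$. For $z=\pm1$ there is only one such matrix, it is pure, and
Theorem~\ref{thm:pure} applies. For $\abs z<1$ they are the matrices
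\[
\rho_\zeta=K\begin{pmatrix}1&\bar\zeta\\ \zeta&1\end{pmatrix}K,\qquad\abs\zeta\le1,
\qquad K=\diag\Big(\sqrt{\tfrac{1+z}2},\sqrt{\tfrac{1-z}2}\Big).
\]
The map $\zeta\mapsto\rho_\zeta$ is affine, and $\rho_{e^{i\beta}}$ is the pure state of
the vector $K(1,e^{i\beta})$. In the coordinates of \cite[Section~3.2]{FE14}, one has
$\zeta=re^{i\theta_r}/\sqrt{1-z^2}$.

\begin{theorem}\label{thm:mixed}
The relation $\omega_{p,\rho_{\zeta_0}}\preceq\omega_{q,\rho_{\zeta_1}}$ holds if and only
if $p\preceq q$ and $m\,\tau(p,q)\ge\Theta$, where
\begin{align}
\Theta&=\arccos\Big(\Re(\bar\zeta_0\zeta_1)
+\sqrt{(1-\abs{\zeta_0}^2)(1-\abs{\zeta_1}^2)}\,\Big)\label{eq:closed}\\
&=\sup_{\alpha\in\R}\big|\arccos\Re(e^{-i\alpha}\zeta_1)
-\arccos\Re(e^{-i\alpha}\zeta_0)\big|.\label{eq:sup}
\end{align}
\end{theorem}

With the expression~\eqref{eq:sup}, this is the theorem on mixed states of~\cite{FE14}.

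\begin{proof}
Lift $\zeta_j$ to the point $\hat\zeta_j=\big(\zeta_j,\sqrt{1-\abs{\zeta_j}^2}\big)$ of the
closed upper unit hemisphere in $\C\times\R$. Formula~\eqref{eq:closed} defines $\Theta$ as
the spherical distance between the two lifts. Since $\arccos\Re(e^{-i\alpha}\zeta_j)$ is the
distance from $\hat\zeta_j$ to $(e^{i\alpha},0)$, the triangle inequality shows that the
supremum in~\eqref{eq:sup} is at most $\Theta$.

Take a great circle through both lifts. Its part in the hemisphere is a half circle with
ends on the equator, unless it is the equator itself, in which case we keep a half
containing both points. This half circle has the form
\[
\beta\mapsto\cos\beta\,(e^{i\alpha},0)+\sin\beta\,\big(i\kappa e^{i\alpha},\sqrt{1-\kappa^2}\big),
\qquad0\le\beta\le\pi,
\]
for some $\alpha\in\R$ and $\kappa\in[-1,1]$. Reversing it if necessary, the lifts have
parameters $\beta_0\le\beta_1$. Then $\Theta=\beta_1-\beta_0$ and
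\begin{equation}\label{eq:mix}
\zeta_j=\tfrac{1+\kappa}2\,e^{i(\alpha+\beta_j)}+\tfrac{1-\kappa}2\,e^{i(\alpha-\beta_j)},
\qquad\Re(e^{-i\alpha}\zeta_j)=\cos\beta_j.
\end{equation}
This $\alpha$ gives the value $\Theta$ in~\eqref{eq:sup}, so the two expressions agree.

Assume that $p\preceq q$ and $m\,\tau(p,q)\ge\Theta$. For each sign,
Proposition~\ref{prop:suff} relates the pure state with $\zeta=e^{i(\alpha\pm\beta_0)}$ at
$p$ to the one with $\zeta=e^{i(\alpha\pm\beta_1)}$ at $q$. Combining these two relations
with the weights $(1\pm\kappa)/2$ of~\eqref{eq:mix} gives
$\omega_{p,\rho_{\zeta_0}}\preceq\omega_{q,\rho_{\zeta_1}}$.

Conversely, assume this relation, so that $p\preceq q$. If $m\,\tau(p,q)<\Theta$, choose
$t_0,t_1$ with $\beta_0<mt_0<mt_1<\beta_1$ and $t_1-t_0>\tau(p,q)$. Let $\ba\in\cone$ be
given by Lemmas~\ref{lem:ext} and~\ref{lem:test} for $L=\diag(1,e^{-i\alpha})K^{-1}$. Then
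\[
\omega_{(t_j,0),\rho_{\zeta_j}}(\ba)=2\,\frac{\cos\beta_j-\cos mt_j}{\sin mt_j}
\]
is positive for $j=0$ and negative for $j=1$. This contradicts
Proposition~\ref{prop:first}$(c)$.
\end{proof}

For $z=0$, the number $\Theta$ is twice the Bures angle between the two density matrices
(see~\cite{Uhlmann}). The equality of~\eqref{eq:closed} and~\eqref{eq:sup} is then a case
of the description by Fuchs and Caves~\cite{FuchsCaves} of that angle through an optimal
measurement.

\section{Conclusions}

We have obtained both causality theorems of~\cite{FE14} from three observations:
\begin{enumerate}
\item The positivity of $Q(\ba)$ makes expectation values non-decreasing along a causal
segment, provided that the internal state turns slowly enough under the flow of $D_F$.
\item On a compact time interval, any solution of $\bb'\pm i[D_F,\bb]\ge0$ is the
restriction of a causal element. One explicit solution, conjugated by diagonal matrices,
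excludes every faster motion.
\item Two mixed states of equal latitude are mixtures, with common weights, of two pairs
of pure states turning in opposite directions.
\end{enumerate}

The proofs of Proposition~\ref{prop:cone} and Lemma~\ref{lem:ext} do not depend on the size
of the matrices. For the internal algebras $M_n(\C)$, whose study was proposed
in~\cite{FE14}, separating elements can therefore still be sought among functions of one
variable. What remains to be found there is a replacement for Lemma~\ref{lem:test}.

\end{document}
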